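\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainlemma}[theorem]{Main Lemma}

\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\calO{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\bf Orbit intersections on the disk by counting preimages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Wang's theorem that two finite Blaschke products
of degree at least two share an iterate whenever an orbit of one meets an
orbit of the other in an infinite set. Apart from Faltings' theorem, only
textbook facts are used.
\end{abstract}

{\footnotesize
\noindent{\it AMS Classification (2020):} Primary 37P05; Secondary 30J10, 37F10.

\noindent{\it Key words and phrases:} Blaschke product, common iterate,
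postcritical set, Riemann--Hurwitz formula, Faltings' theorem.\par}

\section{Introduction}

Ghioca, Tucker and Zieve \cite{GTZ08,GTZ12} discovered that orbits of two
nonlinear complex polynomials can meet in an infinite set only when the
polynomials have a common iterate. Wang \cite{W17} carried this result
from the plane to the unit disk $\EE$. The purpose of this note is to give
a short proof of Wang's theorem.

The proper holomorphic self-maps of $\EE$ are the finite Blaschke products
\[
f(z)=\varrho\prod_{i=1}^{d}\frac{z-a_i}{1-\overline{a_i}\,z},
\qquad |\varrho|=1,\quad a_i\in\EE .
\]
We let them act on the whole Riemann sphere $\PP^1$. For any rational
function $f$ we write $f^n$ for its $n$-th iterate and
$\calO_f(x)=\{f^n(x):n\ge0\}$ for the orbit of $x$.

\begin{theorem}[Wang]\label{disk}
Let $f$ and $g$ be finite Blaschke products of degree at least two, and
let $x,y\in\PP^1$ be such that $\calO_f(x)\cap\calO_g(y)$ is infinite.
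Then $f^l=g^k$ for some positive integers $k,l$.
\end{theorem}

Most of the argument does not involve the disk. Let
\[
P_f=\{f^n(c): c \text{ is a critical point of } f,\ n\ge1\}
\]
be the postcritical set of $f$. We obtain the following statement, which
includes a bound for the common iterate.

\begin{theorem}\label{sphere}
Let $f$ and $g$ be rational functions of degree at least two, with $P_f$
infinite. If $\calO_f(x)\cap\calO_g(y)$ is infinite for some
$x,y\in\PP^1$, then $f^l=g^k$ for some positive integers $k,l$ with
$k\le 2\deg f-2$.
\end{theorem}

We know of two earlier proofs of Theorem \ref{disk}, and both use
Faltings' theorem. Wang combines it with the Bilu--Tichy classification,
with analogues for the disk of the decomposition theorems of Ritt and of
Zieve--M\"uller, and with a study of elliptic rational functions. Very
recently Pakovich \cite{P26} proved the existence of a common iterate for
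all rational functions of degree at least two. His paper is brief, but it
draws on four further substantial results:
\begin{enumerate}
\item[(i)] the description of the maps $U$ for which the curves
$f^n(X)=U(Y)$ have components of bounded genus \cite[Theorem 3.4]{P20};
\item[(ii)] the solution of the problem when one of the functions is a
power, Chebyshev or Latt\`es map \cite[Theorem 1.6]{P23};
\item[(iii)] Moriwaki's heights over finitely generated fields \cite{Mo00};
\item[(iv)] Ye's theorem on functions with the same periodic points
\cite[Theorem 5.1]{Y15}, which rests in turn on theorems of
Baker--DeMarco, Yuan--Zhang, Levin and Levin--Przytycki.
\end{enumerate}
Of all these ingredients we keep only Faltings' theorem. We do not recover
Pakovich's theorem for general rational functions with finite postcritical
set, but on the disk such functions are conjugate to monomials and are
easily handled.

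The proof is based on one invariant. For $f$ of degree $d$ we give each
point $a\in\PP^1$ the {\it weight}
\[
w_f(a)=\lim_{n\to\infty}\Bigl(1-\frac{\#f^{-n}(a)}{d^n}\Bigr).
\]
These weights add up to $2$, which is all the ramification per sheet that
the Riemann--Hurwitz formula allows to a curve of genus at most one. An
infinite intersection of orbits produces such curves, and so forces
$w_f=w_g$. Far out along an infinite critical orbit, $f$ divides weights
by $\deg f$ and $g$ divides them by $\deg g$. The common iterate then
comes from the pigeonhole principle.

The passage from orbits to the curves $f^n(X)=g^m(Y)$ is due to Ghioca,
Tucker and Zieve, and we apply Faltings' theorem to these curves exactly as
in \cite{W17,P23,P26}. Studying fibre products by the Riemann--Hurwitz
formula is classical; for iterates see Cahn--Jones--Spear \cite{CJS19} and
Pakovich \cite{P20}. What seems to be new is the identity $w_f=w_g$ and
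the way in which a common iterate is read off from it.

Section \ref{facts} recalls two facts about curves. The identity $w_f=w_g$
is proved in Section \ref{main}, and Section \ref{rigidity} shows that it
yields a common iterate when $P_f$ is infinite. Section \ref{monomials}
deals with finite $P_f$, and Section \ref{proofs} puts the pieces together.

In what follows $f$ and $g$ are rational functions of degrees $d\ge2$ and
$e\ge2$. Riemann surfaces are connected, and $\#$ counts the elements of a
set without multiplicity.

\section{Facts on algebraic curves}\label{facts}

Our only arithmetic input is the Mordell conjecture over finitely
generated fields.

\begin{theorem}[{Faltings \cite[Theorem 3, p.~205]{F84}}]\label{faltings}
Let $K$ be a finitely generated extension of $\QQ$. A smooth, projective,
geometrically irreducible curve of genus at least two over $K$ has only
finitely many $K$-points.
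\end{theorem}

Consequently, if a possibly reducible curve in $\PP^1\times\PP^1$ has
infinitely many points over a finitely generated field $K\subset\CC$, then
the normalization of one of its components has genus at most one. Indeed,
some component contains infinitely many of the points. After enlarging $K$
we may assume that this component and its normalization are defined over
$K$, and then every nonsingular $K$-point of the component lifts to a
$K$-point of the normalization.

Next let $\varphi:C\to\PP^1$ be a nonconstant holomorphic map from a
compact Riemann surface of genus $\gamma$, and put
\[
\beta_\varphi(a)=1-\frac{\#\varphi^{-1}(a)}{\deg\varphi},\qquad a\in\PP^1 .
\]
This function is nonnegative and vanishes outside the critical values of
$\varphi$. The Riemann--Hurwitz formula, divided by $\deg\varphi$, reads
\begin{equation}\label{RH}
\sum_{a\in\PP^1}\beta_\varphi(a)=2-\frac{2-2\gamma}{\deg\varphi}.
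\end{equation}
If $u:C'\to C$ is a nonconstant holomorphic map of compact Riemann
surfaces, then each point has at most $\deg u$ preimages under $u$, and
therefore
\begin{equation}\label{monotone}
\beta_{\varphi\circ u}\ge\beta_\varphi .
\end{equation}

\section{The main lemma}\label{main}

By (\ref{monotone}) the functions $\beta_{f^n}$ increase with $n$, so the
weight $w_f=\lim\beta_{f^n}$ exists. By (\ref{RH}) the values of
$\beta_{f^n}$ add up to $2-2d^{-n}$, and monotone convergence gives
\begin{equation}\label{total}
\sum_{a\in\PP^1}w_f(a)=2 .
\end{equation}

\begin{mainlemma}\label{equal}
If $\calO_f(x)\cap\calO_g(y)$ is infinite, then $w_f=w_g$.
\end{mainlemma}

\begin{proof}
Choose a finitely generated field $K\subset\CC$ over which $f,g,x,y$ are
defined, and fix $n\ge1$. All but finitely many points of the intersection
can be written as $f^i(x)=g^j(y)$ with $i,j\ge n$. They give infinitely
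many distinct $K$-points $(f^{i-n}(x),g^{j-n}(y))$ on the curve
$f^n(X)=g^n(Y)$. By Theorem \ref{faltings} some component of this curve
has a normalization $C$ of genus at most one. The curve contains no
horizontal or vertical line, so the two projections $u,v:C\to\PP^1$ are
nonconstant. Put
\[
\varphi=f^n\circ u=g^n\circ v .
\]
The function $\beta_\varphi-\beta_{f^n}$ is nonnegative by
(\ref{monotone}), and by (\ref{RH}) its values add up to at most
$2-(2-2d^{-n})=2d^{-n}$. The same reasoning applies to $g$. Hence
\[
0\le\beta_\varphi-\beta_{f^n}\le 2d^{-n},\qquad
0\le\beta_\varphi-\beta_{g^n}\le 2e^{-n}
\]
at every point. Thus $|\beta_{f^n}-\beta_{g^n}|\le 2d^{-n}+2e^{-n}$, and
we let $n\to\infty$.
\end{proof}

\section{Rigidity of weights}\label{rigidity}

Let $c_1,\dots,c_{2d-2}$ be the critical points of $f$, listed with
multiplicity.

\begin{lemma}\label{scaling}
We have $w_f(a)>0$ if and only if $a\in P_f$. Moreover
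$w_f(f(a))=w_f(a)/d$ for all but finitely many $a\in P_f$.
\end{lemma}

\begin{proof}
A point $b$ has exactly $d-\#\{j:f(c_j)=b\}$ preimages under $f$. Summing
over $b\in f^{-(k-1)}(a)$ we get
\[
\#f^{-k}(a)=d\cdot\#f^{-(k-1)}(a)-\#\{j:f^k(c_j)=a\}.
\]
We divide by $d^k$ and add over $k\ge1$. The sum telescopes to
\begin{equation}\label{series}
w_f(a)=\sum_{k\ge1}d^{-k}\,\#\{j:f^k(c_j)=a\},
\end{equation}
which proves the first assertion.

Critical points with finite orbit contribute only finitely many points to
$P_f$. So it suffices to fix a critical point $c$ with infinite orbit and
to prove the second assertion for $a=f^n(c)$ with $n$ large. Let $J$ be
the set of $j$ for which $\calO_f(c_j)$ meets $\calO_f(c)$. For $j\in J$
there is an integer $s_j$ such that $f^{n+s_j}(c_j)=f^n(c)$ for all large
$n$. In particular the orbit of $c_j$ is infinite, so it visits no point
twice. Hence (\ref{series}) gives
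\[
w_f(f^n(c))=d^{-n}\sum_{j\in J}d^{-s_j}
\]
for all large $n$, and the assertion follows.
\end{proof}

\begin{proposition}\label{iterate}
If $w_f=w_g$ and $P_f$ is infinite, then $f^l=g^k$ for some positive
integers $k,l$ with $k\le 2d-2$.
\end{proposition}

\begin{proof}
Write $w=w_f=w_g$. By Lemma \ref{scaling} we have $P_f=P_g=\{w>0\}$.
Choose $\varepsilon>0$ smaller than the weights of the finitely many
exceptional points of that lemma, for both $f$ and $g$, and set
\[
S=\{a\in\PP^1: 0<w(a)<\varepsilon\}.
\]
By (\ref{total}) the set $S$ contains all but finitely many points of
$P_f$, so it is not empty. On $S$ the map $f$ divides weights by $d$ and
the map $g$ divides them by $e$. Hence both maps send $S$ into itself, and
\begin{equation}\label{divide}
w(f^l(a))=d^{-l}w(a),\qquad w(g^k(a))=e^{-k}w(a)
\qquad (a\in S,\ k,l\ge0).
\end{equation}

Fix $a\in S$. By (\ref{divide}) the points $a,g(a),g^2(a),\dots$ are
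distinct. Cut this sequence into blocks of $2d-1$ consecutive terms. Since
$S$ is covered by the $2d-2$ orbits $\calO_f(c_j)$, each block contains two
points $b$ and $g^k(b)$, with $1\le k\le 2d-2$, that lie in the same
$f$-orbit. One of the two is then the image of the other under an iterate
of $f$. As $g^k(b)$ has the smaller weight, (\ref{divide}) shows that
\[
g^k(b)=f^l(b)\quad\text{and}\quad e^k=d^l\qquad\text{for some } l\ge1 .
\]
Here $k$ is bounded and determines $l$, so one pair $(k,l)$ occurs in
infinitely many blocks. The rational functions $f^l$ and $g^k$ then agree
at infinitely many points, and so they are equal.
\end{proof}

\section{Two results on monomials}\label{monomials}

Both results of this section are known, and we prove them to keep the
paper self-contained. The first is a standard fact about attracting basins
(cf.\ \cite[\S\S8--9]{Mi06}).

\begin{lemma}\label{pcf}
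If $f$ is a finite Blaschke product and $P_f$ is finite, then
$\iota\circ f\circ\iota^{-1}=z^d$ for some $\iota\in\mathrm{Aut}(\EE)$.
\end{lemma}

\begin{proof}
The disk is simply connected, so the proper map $f:\EE\to\EE$ of degree
$d\ge2$ has a critical point. Its orbit is finite and therefore contains a
cycle. By the Schwarz--Pick lemma $f$ strictly decreases hyperbolic
distances, so this cycle is a fixed point. We move it to $0$ by a
conjugation in $\mathrm{Aut}(\EE)$. By the Schwarz lemma $f^n\to0$
uniformly on compact subsets of $\EE$.

Choose an open disk $D\subset\EE$ centred at $0$ that contains no other
point of $P_f$, a closed disk $\Delta\subset\EE$ that contains all zeros of
$f$, and $n\ge1$ with $f^n(\Delta)\subset D$. Let $U$ be the component of
$f^{-n}(D)$ containing $\Delta$. The critical values of $f^n$ lie in $P_f$,
so
\[
f^n:U\setminus f^{-n}(0)\longrightarrow D\setminus\{0\}
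\]
is a connected finite unramified covering of a punctured disk. Such a
covering is isomorphic to a power map, so $f^n$ has only one zero in $U$.
Every zero of $f$ lies in $U$ and is a zero of $f^n$. Hence $0$ is the only
zero of $f$, that is, $f=\varrho z^d$ with $|\varrho|=1$. Conjugating by a
rotation we arrange $\varrho=1$.
\end{proof}

The second result is a special case of \cite{GTZ12}. We use the classical
device, found in P\'olya \cite{Po18}, of sorting exponents into residue
classes.

\begin{lemma}\label{powers}
Let $f(z)=z^d$ and $g(z)=\tau^{-1}(\tau z)^e$ with $\tau\in\CC^*$. If
$\calO_f(x)\cap\calO_g(y)$ is infinite, then $f^l=g^k$ for some positive
integers $k,l$.
\end{lemma}

\begin{proof}
Take a point $t$ of the intersection. Then $\calO_f(t)\cap\calO_g(t)$ is
still infinite, so $t$ is not $0$, $\infty$ or a root of unity. Since
$g^m(z)=z(\tau z)^{e^m-1}$, there are infinitely many pairs $(n,m)$ of
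positive integers with
\begin{equation}\label{relation}
t^{d^n-1}=(\tau t)^{e^m-1}.
\end{equation}
Let $(l,k)$ be one of them and put $A=d^l-1$, $B=e^k-1$, so that
$t^A=(\tau t)^B$. Raising (\ref{relation}) to the power $B$ gives
$t^{B(d^n-1)}=t^{A(e^m-1)}$, whence
\[
Bd^n-Ae^m=B-A .
\]
Infinitely many of the pairs $(n,m)$ have the same remainders $(i,j)$
modulo $4$. They give infinitely many integer points on the curve
\[
Bd^iX^4-Ae^jY^4=B-A .
\]
If $A\ne B$, its projective closure is a smooth plane quartic, of genus
three, contrary to Theorem \ref{faltings}. So $A=B$. Then $\tau^B=1$, and
$g^k(z)=z(\tau z)^B=z^{A+1}=f^l(z)$.
\end{proof}

\section{Proof of Theorems \ref{disk} and \ref{sphere}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{sphere}]
Main Lemma \ref{equal} gives $w_f=w_g$, and Proposition \ref{iterate}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disk}]
By Theorem \ref{sphere} we may assume that $P_f$ is finite. After
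conjugating $f$ and $g$ by the automorphism of Lemma \ref{pcf}, and moving
$x$ and $y$ accordingly, we have $f(z)=z^d$. Main Lemma \ref{equal} and
Lemma \ref{scaling} give $P_g=P_f=\{0,\infty\}$. So Lemma \ref{pcf} also
applies to $g$, and $g=\iota^{-1}\circ z^e\circ\iota$ with
$\iota\in\mathrm{Aut}(\EE)$. The point $\iota^{-1}(0)$ lies in
$P_g\cap\EE=\{0\}$, so $\iota$ is a rotation $z\mapsto\tau z$. Lemma
\ref{powers} completes the proof.
\end{proof}

The converse of Theorem \ref{disk} is immediate. If $f^l=g^k$ and $x$ is
not one of the countably many preperiodic points of $f$, then
$\calO_f(x)\cap\calO_g(x)$ is infinite. Finally, the hypothesis on $P_f$ in
Proposition \ref{iterate} cannot be dropped: $z^2$ and $z^3$ both put
weight $1$ at $0$ and at $\infty$, yet they have no common iterate.

\begin{thebibliography}{99}

\bibitem{CJS19} J.~Cahn, R.~Jones and J.~Spear, Powers in orbits of
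rational functions: cases of an arithmetic dynamical Mordell--Lang
conjecture, {\it Canad. J. Math.} {\bf 71} (2019), 773--817.

\bibitem{F84} G.~Faltings, Complements to Mordell, in {\it Rational
Points}, Aspects of Mathematics E6, Vieweg, 1984, 203--227.

\bibitem{GTZ08} D.~Ghioca, T.~J.~Tucker and M.~E.~Zieve, Intersections of
polynomial orbits, and a dynamical Mordell--Lang conjecture, {\it Invent.
Math.} {\bf 171} (2008), 463--483.

\bibitem{GTZ12} D.~Ghioca, T.~J.~Tucker and M.~E.~Zieve, Linear relations
between polynomial orbits, {\it Duke Math. J.} {\bf 161} (2012),
1379--1410.

\bibitem{Mi06} J.~Milnor, {\it Dynamics in One Complex Variable}, third
edition, Princeton University Press, 2006.

\bibitem{Mo00} A.~Moriwaki, Arithmetic height functions over finitely
generated fields, {\it Invent. Math.} {\bf 140} (2000), 101--142.

\bibitem{P20} F.~Pakovich, Algebraic curves $A^{\circ l}(x)-U(y)=0$ and
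arithmetic of orbits of rational functions, {\it Mosc. Math. J.} {\bf 20}
(2020), 153--183.

\bibitem{P23} F.~Pakovich, Tame rational functions: decompositions of
iterates and orbit intersections, {\it J. Eur. Math. Soc.} {\bf 25} (2023),
3953--3978.

\bibitem{P26} F.~Pakovich, On intersections of orbits of rational
functions, preprint, 2026, arXiv:2612.39473.

\bibitem{Po18} G.~P\'olya, Zur arithmetischen Untersuchung der Polynome,
{\it Math. Z.} {\bf 1} (1918), 143--148.

\bibitem{W17} M.-X.~Wang, A dynamical Mordell--Lang property on the disk,
{\it Trans. Amer. Math. Soc.} {\bf 369} (2017), 2183--2204;
arXiv:1403.3975.

\bibitem{Y15} H.~Ye, Rational functions with identical measure of maximal
entropy, {\it Adv. Math.} {\bf 268} (2015), 373--395.

\end{thebibliography}

\end{document}
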